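\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DT}{\mathfrak{D}_t}
\newcommand{\mc}{\mathscr{H}}
\newcommand{\radi}{\mathscr{R}}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\Ts}{T^\dagger}
\newcommand{\tgrad}{\overline{\nabla}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of a blow-up criterion]{A short proof of the Hao--Luo--Yang
blow-up criterion for the free-boundary Euler equations with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao, Luo and Yang showed that an $H^3\times H^4$ solution of the three-dimensional
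free-boundary Euler equations with surface tension can break down only through
self-intersection, loss of regularity of the surface or of its normal velocity, or
divergence of the $L^1_tL^\infty$ norm of the velocity gradient. We give a short
proof. The velocity is bounded in $H^3$ first, by the vorticity equation. The
remaining half derivative of the surface then follows from the basic energy identity
of a linear system for two scalar functions on the initial boundary. We also prove
the vorticity form of the criterion without assuming that the domain is simply
connected.
\end{abstract}
\keywords{Free boundary, Euler equations, surface tension, continuation criterion}
\subjclass[2020]{35Q35, 35R35, 35B44, 76B45}
\maketitle
\tableofcontents

\section{Introduction}

An ideal fluid that fills a bounded domain $\Omega_t\subset\R^3$ and has unit surface
tension moves according to
\begin{equation}\label{euler}
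\begin{cases}
\DT v+\nabla p=0,\quad \dv v=0 & \text{in }\Omega_t,\\
p=\mc,\quad v_n=\mathscr{V} & \text{on }\partial\Omega_t,\\
v(\cdot,0)=v_0 & \text{in }\Omega_0 .
\end{cases}
\end{equation}
Here $\DT=\partial_t+v\cdot\nabla$, $n$ is the outer unit normal, $v_n=v\cdot n$, and
$\mathscr{V}$ is the normal speed of the surface. The mean curvature $\mc$ is the
trace of the second fundamental form $\sff=\tgrad n$, where $\tgrad$ is the
tangential gradient. We write $\omega=\curl v$.

Local solutions with vorticity were constructed by Coutand and Shkoller \cite{CoS} and
by Shatah and Zeng \cite{SZ08,SZ11}, whose theory covers $v\in H^3$ and
$\partial\Omega_t\in H^4$. Solutions need not be global, since the surface can touch
itself while remaining regular \cite{CCFGG,LY}.

Without a free surface, breakdown is governed by the $L^1_tL^\infty$ norm of $\omega$.
This is due to Beale, Kato and Majda \cite{BKM} in $\R^3$, and to Ferrari \cite{Fe}
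and Shirota and Yanagisawa \cite{SY} in bounded domains. See \cite{In} for domains
with prescribed motion, and \cite{Gi} for a free surface without surface tension. For
\eqref{euler}, Julin and La Manna \cite{JL} gave a criterion for smooth surfaces
written over a fixed reference surface, and C.~Luo and Zhou \cite{LZ} treated graphs
with $v\in H^s$, $s>9/2$. Hao, T.~Luo and Yang \cite{HLY} reached general domains at
the regularity of Shatah and Zeng. A later variant \cite{LY} asks less of the surface
but requires $\nabla v$ to be bounded uniformly in time. Our subject is the criterion
of \cite{HLY}.

\subsection{Main results}

By a solution on $[0,T)$ we mean one with embedded boundary and
\[
v\in C([0,T);H^3(\Omega_t)),\qquad \partial\Omega_t\in C([0,T);H^4).
\]
Thus $v$ is the restriction of a field in $C([0,T);H^3(\R^3))$, and $p$ is the $H^1$
solution of
\begin{equation}\label{pressure}
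-\Delta p=\tr\big((\nabla v)^2\big)\ \text{ in }\Omega_t,\qquad
p=\mc\ \text{ on }\partial\Omega_t .
\end{equation}
Let $\radi(\Omega)$ be the supremum of the radii $r$ such that each point of
$\partial\Omega$ is touched by a ball of radius $r$ inside $\Omega$ and by one
outside. As in \cite[Section~3]{HLY}, the local theory of \cite{SZ08} and
\cite[Theorem~B]{SZ11} enters only through the usual continuation principle:
\begin{enumerate}[label=(C)]
\item if $T<\infty$ and
$\radi(\Omega_t)^{-1}+\|\partial\Omega_t\|_{H^4}+\|v\|_{H^3(\Omega_t)}$ is bounded on
$[0,T)$, then $T$ is not the maximal existence time.
\end{enumerate}

\begin{theorem}[Hao--Luo--Yang]\label{main}
Let $\Omega_0\subset\R^3$ be a bounded domain of any topology with embedded $H^4$
boundary, and let $v_0\in H^3(\Omega_0)$ be divergence free. Suppose that the solution
of \eqref{euler} has maximal existence time $\Ts<\infty$, and fix any small
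$\varepsilon>0$. Then one or more of the following holds:
\begin{enumerate}[label={\rm(\arabic*)}]
\item the surface $\partial\Omega_t$ first intersects itself at $t=\Ts$;
\item $\limsup_{t\nearrow\Ts}\big(\|\mc\|_{H^{3/2}(\partial\Omega_t)}
+\|\partial\Omega_t\|_{H^{2+\varepsilon}}\big)=\infty$;
\item $\limsup_{t\nearrow\Ts}\|v_n\|_{H^{5/2}(\partial\Omega_t)}=\infty$;
\item $\int_0^{\Ts}\|\nabla v\|_{L^\infty(\Omega_t)}\,dt=\infty$.
\end{enumerate}
\end{theorem}

Self-intersection has the same meaning as in \cite[(3.1)]{HLY}. When (2) fails the
curvature is bounded, so $\radi$ can degenerate only by two sheets of the surface
coming together, and (1) is the statement $\inf_{t<\Ts}\radi(\Omega_t)=0$.

The next result is \cite[Theorem~1.2]{HLY} with the hypothesis of simple connectedness
removed.

\begin{theorem}\label{bkm}
Theorem \ref{main} remains true, for domains of any topology, if {\rm(4)} is replaced by
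\[
\int_0^{\Ts}\|\omega\|_{L^\infty(\Omega_t)}\,dt=\infty .
\]
In particular, an irrotational solution can break down only through {\rm(1)--(3)}.
\end{theorem}

\subsection{Comparison with earlier approaches}

The proof in \cite{HLY} estimates the velocity and the surface together, using the
energy
\[
\|\DT^2v\|_{L^2(\Omega_t)}^2+\|\tgrad(\DT v\cdot n)\|_{L^2(\partial\Omega_t)}^2
+\|\nabla^2\omega\|_{L^2(\Omega_t)}^2
\]
of \cite{JL}. Its length has two causes. Every error term must be shown to be at most
linear in $\|\nabla v\|_{L^\infty}$. Also, the first term of the energy leads to
$\int\DT^2p\,\dv\DT^2v$, which is treated with formulas for $\dv\DT^3v$ and
$\Delta\DT^2p$ and a duality argument.

We avoid the first difficulty by bounding $\|v\|_{H^3}$ at the outset. The flow map is
then bounded in $C^1_tH^3$, and every coefficient built from it is controlled by the
algebra property of Sobolev spaces, whatever its form. We avoid the second by working
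on the boundary, with the unknowns $\partial_np$ and $\DT\mc$. They satisfy a linear
system that comes from two applications of the chain rule, and the interior pressure
is differentiated in time only once. Each step is valid at the stated regularity, so
no approximation by smooth solutions is required.

The ingredients have precedents. The vorticity estimate is that of \cite{BKM}. It
appears in \cite[Section~4]{HLY}, where it serves to deduce the vorticity criterion
from Theorem \ref{main}; our point is to use it in the proof of Theorem \ref{main}
itself. The boundary system is a first-order form of the equation for the curvature
found by Shatah and Zeng \cite{SZ08}. Our energy is modelled on theirs, and its first
term is the boundary term of \cite{JL,HLY}. Differentiation in time in Lagrangian
variables is used, for instance, in \cite{CoS}, and regularizing in time to prove an
energy identity is classical \cite{St}. For Theorem \ref{bkm}, we reflect $v$ across
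the surface and apply the whole-space kernel argument of \cite{BKM}. This replaces the
estimate of \cite{Fe}, which is where \cite{HLY} uses simple connectedness.

\subsection{Paper structure}

Section \ref{aux} lists the standard facts we need and proves a linear energy
identity. Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem
\ref{bkm} in Section \ref{proofbkm}.

\section{Auxiliary results}\label{aux}

We write $\|\cdot\|_s$ for the $H^s$ norm on a domain and $|\cdot|_s$ for the $H^s$
norm on its boundary. In this section $\Omega$ is a bounded domain with $H^4$ boundary
$\Gamma$ such that
\begin{equation}\label{geom}
\radi(\Omega)^{-1}+\operatorname{vol}(\Omega)+|\mc|_{3/2}\le M,
\end{equation}
and constants depend only on $M\ge1$. The first two bounds imply that $\Omega$ has
bounded diameter and that $\Gamma$ is covered by a bounded number of uniformly
$C^{1,1}$ graphs over discs of a fixed size. For this reason the constants in the
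following time-independent estimates, all of which localize, are uniform.

\begin{lemma}[Standard elliptic estimates]\label{ell}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item $\|\Gamma\|_{H^{7/2}}+|n|_{5/2}+|\sff|_{3/2}\le C$, and $\|\Gamma\|_{H^4}$ is
bounded in terms of $M$ and $|\mc|_2$.
\item If $u\in H^3(\Omega;\R^3)$ and $\dv u=0$, then
$\|u\|_3\le C(\|\curl u\|_2+|u_n|_{5/2}+\|u\|_0)$.
\item Let $2\le s\le3$. If $u\in H^1(\Omega)$, $\Delta u\in H^{s-2}(\Omega)$ and
$u|_\Gamma\in H^{s-1/2}(\Gamma)$, then $u\in H^s(\Omega)$ and
\[
\|u\|_s\le C(\|\Delta u\|_{s-2}+|u|_{s-1/2}),\qquad
\|u\|_s\le C(\|\Delta u\|_{s-2}+|\partial_nu|_{s-3/2}+\|u\|_1).
\]
\end{enumerate}
\end{lemma}

Part (a) is interior regularity for the mean curvature equation
\cite[Proposition~A.2]{SZ08}. Part (b) is \cite[Theorem~1.3]{ChS} with $k=2$. The
boundary term there is $|\tgrad u\cdot n|_{3/2}\le C(|u_n|_{5/2}+\|u\|_2)$, and
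$\|u\|_2$ is absorbed by interpolation. Part (c) for $s=2,3$ is regularity for the
Dirichlet and Neumann problems \cite[Section~3]{ChS}. The other values of $s$ follow
by interpolating the solution operators, with $1-\Delta$ in the Neumann case.

We also use the usual product rules. The spaces $H^2(\Omega)$ and $H^{3/2}(\Gamma)$ are
algebras, on which composition with a smooth function is a smooth map. The first
multiplies $H^s(\Omega)$ for $0\le s\le2$, and the second multiplies $H^s(\Gamma)$ for
$|s|\le3/2$. Moreover,
\begin{equation}\label{prod}
\|\nabla u\|_{L^4(\Omega)}^2\le C\|u\|_{L^\infty}\|u\|_2,\qquad
|\phi^2|_{1/2}\le C|\phi|_{3/4}^2\le C|\phi|_{1/2}|\phi|_1 .
\end{equation}

Finally, the first variation of the mean curvature under a displacement
$\xi\colon\Gamma\to\R^3$ is
\begin{equation}\label{var}
-\Delta_\Gamma\xi_n-|\sff|^2\xi_n+\xi\cdot\tgrad\mc ;
\end{equation}
see \cite[Section~3.1]{SZ08}.

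In what follows a dot denotes $\partial_t$, and $\pair{\cdot}{\cdot}$ is the duality
that extends the inner product of $L^2(\Gamma)$.

\begin{lemma}\label{energy}
Let $A(t)\colon H^1(\Gamma)\to H^{-1}(\Gamma)$ and
$B(t)\colon H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ be symmetric and $C^1$ on $[0,T]$ in
operator norm. Suppose that $m,f\in L^\infty(0,T;H^1)$ and
$q,g\in L^\infty(0,T;H^{1/2})$ satisfy
\[
\dot m=Bq+f,\qquad \dot q=-Am+g
\]
in distributions. Then $E=\pair{Am}{m}+\pair{Bq}{q}$ agrees a.e.\ with a Lipschitz
function, and
\begin{equation}\label{id}
\dot E=\pair{\dot Am}{m}+\pair{\dot Bq}{q}+2\pair{Am}{f}+2\pair{Bq}{g}.
\end{equation}
\end{lemma}

\begin{proof}
Put $u_h(t)=h^{-1}\int_t^{t+h}u$, so that $\dot m_h\in H^1$ and
$\dot q_h\in H^{1/2}$. Evaluating $\pair{\dot m_h}{\dot q_h}$ with each of the two
averaged equations gives
\[
\pair{(Am)_h}{\dot m_h}+\pair{(Bq)_h}{\dot q_h}
=\pair{g_h}{\dot m_h}-\pair{f_h}{\dot q_h}
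=\pair{(Am)_h}{f_h}+\pair{(Bq)_h}{g_h}.
\]
Since $|(Am)_h-Am_h|_{-1}=O(h)$ and $h\dot m_h(t)=m(t+h)-m(t)$, we have
\[
2\pair{(Am)_h}{\dot m_h}=\frac{d}{dt}\pair{Am_h}{m_h}-\pair{\dot Am_h}{m_h}
+O\big(|m(t+h)-m(t)|_1\big).
\]
The error tends to $0$ in $L^1_{\rm loc}(0,T)$ by continuity of translations. The term
with $B$ is treated in the same way. As $h\to0$ the averages converge in
$L^2_{\rm loc}$ in time, and we obtain \eqref{id} in distributions. Its right side is
bounded.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Suppose that $\Ts<\infty$ and that (1)--(3) all fail. Volume is conserved, so for
some $M$,
\begin{equation}\label{hyp}
\radi(\Omega_t)^{-1}+\operatorname{vol}(\Omega_t)+|\mc|_{3/2}+|v_n|_{5/2}\le M,
\qquad 0\le t<\Ts .
\end{equation}
From now on $C$ depends only on the assumed bounds, on $\Ts$ and on the initial data.
We begin with the velocity.

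\begin{lemma}\label{vel}
Under \eqref{hyp}, $\|v(t)\|_0\le C$ and
\begin{equation}\label{v3}
\|v(t)\|_3\le C+C\int_0^t\|\nabla v\|_{L^\infty}\|v\|_3\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from
$\frac{d}{dt}\|v\|_0^2=-2\int_{\partial\Omega_t}\mc v_n\le C$. Differentiate
$\DT\omega=\omega\cdot\nabla v$ in the sense of distributions. For $|\beta|\le2$, this
shows that $\DT\partial^\beta\omega$ is a sum of products $\nabla^jv\,\nabla^kv$ with
$j,k\ge1$ and $j+k\le4$. Each product has $L^2$ norm at most
$C\|\nabla v\|_{L^\infty}\|v\|_3$, where for $j=k=2$ we use \eqref{prod}. The flow of
$v$ is $C^1$ and preserves volume, so integration along it yields
\[
\|\partial^\beta\omega(t)\|_0\le\|\partial^\beta\omega(0)\|_0
+C\int_0^t\|\nabla v\|_{L^\infty}\|v\|_3\,ds .
\]
Now apply Lemma \ref{ell}(b).
\end{proof}

For the rest of this section, suppose that (4) fails too. Gr\"onwall's inequality
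turns \eqref{v3} into
\begin{equation}\label{vbound}
\|v(t)\|_3\le C,\qquad 0\le t<\Ts .
\end{equation}
By (C) and Lemma \ref{ell}(a), it remains to bound $|\mc|_2$. Set
\[
X(t)=1+\|p(t)\|_{5/2}.
\]
Since $\|\Delta p\|_2\le C$ by \eqref{pressure} and \eqref{vbound}, Lemma \ref{ell}(c)
and the trace theorem give
\begin{equation}\label{X}
\|p\|_2+|\partial_np|_{1/2}\le C,\qquad X\simeq1+|\mc|_2\simeq1+|\partial_np|_1 ,
\end{equation}
where $\simeq$ means comparable up to a factor $C$. In particular $X$ is bounded on
compact subintervals of $[0,\Ts)$.

We transfer the problem to $\Omega=\Omega_0$, with boundary $\Gamma$ and outer normal
$\nu$. Let $\eta(t)\colon\Omega\to\Omega_t$ be the flow of $v$. As the flow of a
$C_tH^3$ field, it lies in $C^1([0,\Ts);H^3(\Omega))$; see \cite{BV}. We have
$\det\nabla\eta=1$, and $\|\nabla\eta\|_{L^\infty}\le C$ by \eqref{vbound}. The chain
rule and $H^1\subset L^4$ then give $\|\dot\eta\|_3=\|v\circ\eta\|_3\le
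C(1+\|\eta\|_3)$. Hence
\begin{equation}\label{eta}
\|\eta\|_3+\|\dot\eta\|_3\le C .
\end{equation}
By the chain rule and interpolation, composition with $\eta$ therefore changes the
norms $\|\cdot\|_s$ for $0\le s\le3$, and $|\cdot|_s$ for $0\le s\le2$, by bounded
factors only. Put
\[
a=(\nabla\eta)^{-1},\qquad G=aa^\top,\qquad J=|a^\top\nu|,\qquad
\gamma_{ij}=\partial_i\eta\cdot\partial_j\eta ,
\]
the last in charts of $\Gamma$. Then $\gamma$ is the metric of $\partial\Omega_t$, its
area element is $J\,dS$, and the Laplacian of $\Omega_t$ becomes
$L=\dv(G\nabla\,\cdot\,)$. The entries of $a$ are polynomials in $\nabla\eta$, so $G$
and $\gamma$ are uniformly positive definite. By \eqref{eta} and the algebra property,
\begin{equation}\label{coef}
a,\,G\ \text{ are bounded in }C^1_tH^2(\Omega),\qquad
J^{\pm1},\,\gamma^{\pm1}\ \text{ are bounded in }C^1_tH^{3/2}(\Gamma).
\end{equation}

Let $P=p\circ\eta$ and $K=\mc\circ\eta$. Equations \eqref{euler} and \eqref{pressure}
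become
\begin{equation}\label{lag}
\ddot\eta=-a^\top\nabla P,\qquad
-LP=F:=\tr\big((\nabla\dot\eta\,a)^2\big),\qquad P|_\Gamma=K .
\end{equation}
The first equation and the product rules give
\begin{equation}\label{acc}
\|\ddot\eta\|_{3/2}\le CX,\qquad
\|\dot F\|_{1/2}\le C(1+\|\nabla\ddot\eta\|_{1/2})\le CX .
\end{equation}
Our two unknowns on $\Gamma$ are
\[
m=\nu\cdot G\nabla P=J\,(\partial_np)\circ\eta,\qquad q=\dot K .
\]
The operators will be the surface Laplacian and the Dirichlet-to-Neumann map, in the
form
\[
\pair{A\phi}{\psi}=\int_\Gamma\gamma^{ij}\,\partial_i(\phi/J)\,\partial_j(\psi/J)\,J\,dS,
\qquad
\pair{B\phi}{\psi}=\int_\Omega G\nabla\phi^e\cdot\nabla\psi^e .
\]
Here $\phi^e\in H^1(\Omega)$ solves $L\phi^e=0$ with trace $\phi$. In the last
integral $\psi^e$ may be replaced by any $H^1$ extension of $\psi$. Both operators are
symmetric and nonnegative. The Lax--Milgram solution operator depends smoothly on
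$G\in L^\infty$. Thus \eqref{coef} shows that $A$ and $B$ are $C^1$ in the operator
norms of Lemma \ref{energy}, and that $A,\dot A,B,\dot B$ have norm at most $C$ on
$[0,\Ts)$.

\begin{lemma}\label{eqm}
We have $|q|_{1/2}\le C$, and $\dot m=Bq+f$ with $|f|_1\le CX$.
\end{lemma}

\begin{proof}
In a chart of $\Gamma$,
\begin{equation}\label{K}
K=-\gamma^{ij}\,(n\circ\eta)\cdot\partial_i\partial_j\eta
=\alpha(\partial\eta)\,\partial^2\eta ,
\end{equation}
where $\alpha$ is a smooth function on the $3\times2$ matrices of rank two, and
$\partial\eta$ stays in a compact set of such matrices. By \eqref{eta}, the first
factor is bounded in $C^1_tH^{3/2}$ and the second in $C^1_tH^{1/2}$. So $K$ is
bounded in $C^1_tH^{1/2}(\Gamma)$, which is the first claim.

By this, \eqref{coef} and \eqref{acc}, the solution $P$ of the Dirichlet problem in
\eqref{lag} is locally Lipschitz in time with values in $H^1(\Omega)$. We may
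therefore differentiate Green's formula
\[
\pair{m}{\psi}=\int_\Omega(G\nabla P\cdot\nabla\psi-F\psi),\qquad\psi\in H^1(\Omega).
\]
Write $\dot P=q^e+w$ with $w\in H^1_0(\Omega)$. We obtain
\begin{equation}\label{green}
\pair{\dot m}{\psi}=\pair{Bq}{\psi}
+\int_\Omega\big((G\nabla w+\dot G\nabla P)\cdot\nabla\psi-\dot F\psi\big).
\end{equation}
Taking $\psi\in H^1_0$ shows that $-Lw=\dot F+\dv(\dot G\nabla P)$. The right side has
$H^{1/2}$ norm at most $CX$, so Lemma \ref{ell}(c), applied to $w\circ\eta^{-1}$,
gives $\|w\|_{5/2}\le CX$. Integrating by parts in \eqref{green}, we find
$\dot m=Bq+f$ with $f=\nu\cdot(G\nabla w+\dot G\nabla P)$. The trace theorem gives
$|f|_1\le CX$.
\end{proof}

\begin{lemma}\label{eqq}
We have $\dot q=-Am+g$ with $|g|_{1/2}\le CX$.
\end{lemma}

\begin{proof}
The linearization of \eqref{K} in the direction $\zeta$ is
\[
\mathcal{K}\zeta=\alpha\,\partial^2\zeta+\alpha'[\partial\zeta]\,\partial^2\eta .
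\]
It is bounded from $H^1(\Gamma)$ to $H^{-1}(\Gamma)$, because
$H^{3/2}\cdot H^{-1}\subset H^{-1}$ and $L^2\cdot H^{1/2}\subset L^{4/3}\subset H^{-1}$.
By \eqref{acc}, $\dot\eta$ is locally Lipschitz in time with values in $H^1(\Gamma)$.
The same products thus allow us to differentiate $q=\mathcal{K}\dot\eta$ in $H^{-1}$:
\[
\dot q=\mathcal{K}\ddot\eta+Q,\qquad
Q=2\alpha'[\partial\dot\eta]\,\partial^2\dot\eta
+\alpha''[\partial\dot\eta,\partial\dot\eta]\,\partial^2\eta .
\]
In each term of $Q$, one factor is bounded in $H^{1/2}$ and the others in $H^{3/2}$.
Hence $|Q|_{1/2}\le C$.

Mean curvature does not depend on the parametrization. So for a smooth field $\xi$ on
$\R^3$, $\mathcal{K}(\xi\circ\eta)$ is the pull-back of the variation \eqref{var} of
$\partial\Omega_t$. By density this holds in $H^{-1}$ for every
$\xi\in H^1(\partial\Omega_t)$. Take $\xi=-\nabla p$, whose tangential part is
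$-\tgrad\mc$. By the definitions of $A$ and $m$,
\[
\mathcal{K}\ddot\eta=-Am+\big(|\sff|^2\partial_np-|\tgrad\mc|^2\big)\circ\eta .
\]
The first term in parentheses is bounded in $H^{1/2}$ by Lemma \ref{ell}(a) and
\eqref{X}. By \eqref{prod}, the second has $H^{1/2}$ norm at most
$C|\mc|_{3/2}|\mc|_2\le CX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=\pair{Am}{m}+\pair{Bq}{q}$. Since $\pair{Am}{m}=|\tgrad\partial_np|_0^2$ and
$B\ge0$, \eqref{X} gives
\[
|m|_1\le CX,\qquad X^2\le C(1+E).
\]
By Lemmas \ref{eqm} and \ref{eqq}, Lemma \ref{energy} applies on $[0,T]$ for every
$T<\Ts$. It yields
\[
\dot E\le C\big(|m|_1^2+|q|_{1/2}^2+|m|_1|f|_1+|q|_{1/2}|g|_{1/2}\big)
\le CX^2\le C(1+E),
\]
with $C$ independent of $T$. By Gr\"onwall's inequality $E$ is essentially bounded on
$[0,\Ts)$, and hence so are $X$ and $|\mc|_2$. Lemma \ref{ell}(a) and continuity in
time now bound $\|\partial\Omega_t\|_{H^4}$ on all of $[0,\Ts)$. In view of
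\eqref{hyp}, \eqref{vbound} and (C), this contradicts the maximality of $\Ts$.
\end{proof}

\section{Proof of Theorem \ref{bkm}}\label{proofbkm}

We need a logarithmic estimate that holds in any topology.

\begin{lemma}\label{log}
Let $\Omega$ satisfy \eqref{geom}, and let $v\in H^3(\Omega)$ be divergence free with
$\|v\|_0+|v_n|_{5/2}\le M$. Then
\[
\|\nabla v\|_{L^\infty}\le C(M)\,(1+\|\omega\|_{L^\infty})\log(e+\|v\|_3).
\]
\end{lemma}

\begin{proof}
Let $W=1+\|\omega\|_{L^\infty}$ and $r=1/(2M)$. Let $d$ be the signed distance to
$\Gamma$, positive outside $\Omega$. On $\{|d|<r\}$ it is $C^2$, with
$|\nabla^2d|\le C$. There we put
\[
N=\nabla d,\qquad R=I-2N\otimes N,\qquad \pi(x)=x-dN,\qquad \rho(x)=x-2dN .
\]
The reflection $\rho$ is an involution, and $\nabla\rho=R-2d\,\nabla^2d$. For
$0<\delta<r$, extend $v$ to the shell $S=\{0<d<\delta\}$ by
\[
u=(1-d/\delta)\big(R\,(v\circ\rho)+2(v_n\circ\pi)N\big),
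\]
and by zero beyond $S$. Since $Rv+2v_nn=v$ on $\Gamma$, the extension $u$ is Lipschitz
on $\R^3$.

Let $Z=|\dv u|+|\curl u|$, so that $Z=|\omega|$ in $\Omega$. In $S$ the main term of
$\nabla u$ is $(1-d/\delta)R(\nabla v\circ\rho)R$. Conjugation by $R$ preserves the
trace of a matrix and the norm of its antisymmetric part. As
$\|v_n\|_{C^1(\Gamma)}\le C$, it follows that
\begin{equation}\label{Z}
Z\le C_\delta(W+|v\circ\rho|)+C\,d\,|\nabla v\circ\rho|\qquad\text{in }S .
\end{equation}
Here and below, constants without a subscript do not depend on $\delta$.

Let $\Phi$ be the Newtonian kernel. Since $\Delta u=\nabla\dv u-\curl\curl u$, each
entry of $\nabla u$ is a linear combination of convolutions of entries of
$\nabla^2\Phi$ with $\dv u$ and the components of $\curl u$. The Calder\'on--Zygmund
inequality and \eqref{Z} give
\[
\|\nabla v\|_{L^4}\le C\|Z\|_{L^4}\le C_\delta(W+\|v\|_{L^4})+C\delta\|\nabla v\|_{L^4}.
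\]
For small $\delta$ the last term is absorbed. From $W^{1,4}\subset L^\infty$ and
$\|v\|_{L^4}^2\le M\|v\|_{L^\infty}$ we then get $\|v\|_{L^\infty}\le C_\delta W$.
Therefore
\[
Z\le C_\delta W+C\,d\,\mathbf{1}_S\,\|\nabla v\|_{L^\infty},
\]
and $Z$ is supported in a set of diameter at most $C$.

Let $0<\ell\le r$, and let $\varphi_\ell$ be a standard mollifier supported in
$B_\ell(0)$. By scaling, $|(\nabla^2\Phi*\varphi_\ell)(y)|\le C(\ell+|y|)^{-3}$. By the
ball condition, each $z\in\Omega$ lies in the closure of a ball
$B_\ell(x)\subset\Omega$. Comparing $\nabla v(z)$ with $(\nabla u*\varphi_\ell)(x)$ by
means of $H^2\subset C^{1/2}$, we obtain
\[
|\nabla v(z)|\le C\ell^{1/2}\|v\|_3+C_\delta W\log\frac2\ell
+C\|\nabla v\|_{L^\infty}\int_S\frac{d(y)}{|x-y|^3}\,dy .
\]
For $y\in S$ we have $d(y)\le\min(\delta,|x-y|)\le\delta^{1/2}|x-y|^{1/2}$, so the
integral is at most $C\delta^{1/2}$. Take the supremum over $z$, and fix
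$\delta=\delta(M)$ so small that this term is absorbed as well. The choice
$\ell=r(e+\|v\|_3)^{-2}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bkm}]
Suppose that (1)--(3) fail and that $\int_0^{\Ts}\|\omega\|_{L^\infty}\,dt<\infty$.
Then \eqref{hyp} holds and Lemma \ref{vel} applies. Let $Y(t)$ be $e$ plus the right
side of \eqref{v3}, so that $e+\|v\|_3\le Y$. By Lemma \ref{log},
\[
\dot Y=C\|\nabla v\|_{L^\infty}\|v\|_3\le C(1+\|\omega\|_{L^\infty})\,Y\log Y .
\]
Hence $\log\log Y$ is bounded on $[0,\Ts)$, and so is
$\|\nabla v\|_{L^\infty}\le C\|v\|_3$. Thus (4) fails as well, contrary to Theorem
\ref{main}.
\end{proof}

\end{document}
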